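# Instability of the Static Aether: Growing Modes of the Exact Vacuum Solution in Einstein-Aether Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the static aether wormhole of Einstein-aether theory is linearly unstable for every $0<c_{14}<2$ and all finite, nonzero spin-0 and spin-2 speeds. The fastest spherical mode changes the area of the throat, which earlier stability analysis held fixed. We bound its growth rate from both sides, independently of the spin-0 speed. For observationally allowed couplings the bounds fix the rate at $1/(4M)$ to one part in $10^4$. We also find the sharp condition for this mode to be the only growing spherical mode. For $c_{14}<0$, every naked singularity of the family that has a photon sphere is unstable under every self-adjoint boundary condition, and we find the sharp threshold for the others.

## I. Introduction

Violation of Lorentz invariance is one way in which quantum gravity might show itself at low energies. Einstein-aether (EA) theory [1] describes it covariantly by coupling the metric to a unit timelike vector field $u^a$, the aether.

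The simplest spherical vacuum solutions have the aether aligned with the timelike Killing vector. They were found by Eling and Jacobson [2] and studied further in Refs. [3, 4]. Zhu and Li [5] recently wrote them in a compact closed form and classified them by the coupling $c_{14}$. The solution is a naked singularity for $c_{14}<0$ and a wormhole for $0<c_{14}<2$. They also proposed a continuation of the wormhole through its internal infinity.

Whether these geometries can persist is a dynamical question. Seifert [6] concluded that, apart from the case $c_{123}=0$, the static vacuum solution is stable to spherical perturbations under the same conditions as flat spacetime. The review [7] reports this conclusion. That analysis uses the areal radius as a coordinate, so it does not cover perturbations that change the area of the throat. Odd-parity perturbations of wormhole-like EA geometries, a different sector from ours, were studied in Ref. [8].

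The importance of the throat is known from general relativity with a phantom scalar. González, Guzmán and Sarbach [9] found an unstable mode that is lost when the throat is held fixed. Bronnikov, Fabris and Zhidenko [10] extended this to the anti-Fisher solutions, which include the metric studied here. The throat is treated as an apparent singularity of the perturbation equation in Ref. [11]. These works guide ours, but their results do not transfer, because the aether obeys different perturbation equations, with a propagation speed of its own.

In this paper we add the spherical dynamics to the classification of Ref. [5]. We derive a single master equation valid across the throat. We then prove that it has a growing mode for every wormhole of the family, and bound the growth rate in closed form. No assumption is needed about what lies beyond the internal infinity.

Section II gives the field equations, and Sec. III reduces their linearization to the master equation. Section IV proves the instability. Section V counts the growing modes of the wormhole, and Sec. VI describes the fastest one. Section VII collects the results.

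## II. Field equations in the EA theory

With $\mathcal R$ the Ricci scalar and $u^au_a=-1$, the vacuum action is

$$S=\frac1{16\pi G}\int\sqrt{-g}\,\big(\mathcal R-K^{ab}{}_{mn}\nabla_au^m\nabla_bu^n\big)\,d^4x,$$

$$K^{ab}{}_{mn}=c_1g^{ab}g_{mn}+c_2\delta^a_m\delta^b_n+c_3\delta^a_n\delta^b_m-c_4u^au^bg_{mn}.$$

We write $c_{13}=c_1+c_3$, and similarly for other sums. The spin-2 and spin-0 speeds are [12]

$$s_2^2=\frac1{1-c_{13}},\qquad s_0^2=\frac{c_{123}(2-c_{14})}{c_{14}(1-c_{13})(2+c_{13}+3c_2)}.$$

Throughout, both are positive and finite, and $0\ne c_{14}<2$. We set

$$c=c_{14},\quad \mu=\sqrt{1-c/2},\quad L=\frac{c_{123}}{1-c_{13}},\quad D=2+3L,\quad v^2=\frac{s_0^2}{s_2^2}=\frac{2\mu^2L}{cD}.\tag{1}$$

Every spherically symmetric configuration can be written as

$$ds^2=-(e^0)^2+(e^1)^2+R^2d\sigma^2,$$

where $d\sigma^2$ is the unit sphere and the frame $(u,n)$ dual to $(e^0,e^1)$ has the aether as its timelike leg. Define

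$$de^0=a\,e^1\wedge e^0,\quad de^1=k\,e^0\wedge e^1,\quad d\ln R=q\,e^0+\chi\,e^1,\quad\theta=k+2q.$$

The aether Lagrangian is then $-c_{13}(k^2+2q^2)-c_2\theta^2+ca^2$. Up to a divergence, $R^2\mathcal R=R^2\mathcal R_2+2+2(\nabla R)^2$, where $\mathcal R_2=2\nabla\cdot(ku-an)$ is the two-dimensional curvature.

We now replace $e^0$ by $s_2e^0$, which removes $c_{13}$ [13]. On a static solution this only rescales time. The action becomes proportional to $\int R^2\mathcal L\,e^0\wedge e^1$, with

$$\mathcal L=\mathcal K+2R^{-2}+2\chi^2+4a\chi+ca^2,\qquad \mathcal K=k^2+2q^2-(1+L)\theta^2.$$

No gauge has been fixed and the symmetry group is compact. Hence this action yields all the spherical field equations, including the aether equation [14].

Take $\delta e^0=\alpha e^0+\beta e^1$ and $\delta e^1=\gamma e^1+\eta e^0$ at fixed $R$. Then

$$\begin{aligned}\delta a&=n(\alpha)-a\gamma-u(\beta)-k\beta,&\delta\chi&=-\chi\gamma-q\beta,\\ \delta k&=u(\gamma)-k\alpha-n(\eta)-a\eta,&\delta q&=-q\alpha-\chi\eta.\end{aligned}\tag{2}$$

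In the measure $R^2e^0\wedge e^1$, the divergences of $u$ and $n$ are $\theta$ and $a+2\chi$. Put

$$p=-2q-L\theta,\qquad b=2\chi+ca,\qquad\mathcal C=R^{-2}-\chi^2-2a\chi-\tfrac12ca^2.$$

The Euler–Lagrange expressions are

$$\begin{aligned}E_\alpha&=\mathcal L-2\mathcal K-2(n+a+2\chi)b,&E_\beta&=2u(b)+4q(b-\chi-a),\\E_\gamma&=\mathcal K+2\mathcal C-2(u+\theta)p,&E_\eta&=2n(p)+4\chi(k-q).\end{aligned}\tag{3}$$

Let $E_R$ be the expression obtained by varying $\ln R$. Invariance under diffeomorphisms along $u$ and $n$ gives

$$\begin{aligned}(u+\theta)E_\alpha+(n+2a+2\chi)E_\beta&=kE_\gamma+qE_R,\\(n+a+2\chi)E_\gamma+(u+\theta+k)E_\eta&=aE_\alpha+\chi E_R.\end{aligned}\tag{4}$$

The commutator $[u,n]=au-kn$ gives $u(\chi)=n(q)+aq-k\chi$. With this identity, $E_\eta=0$ and $E_\beta=0$ become

$$u(\chi)=q(a-\chi)-\frac L2\,n(\theta),\qquad u(a)=\frac Lc\,n(\theta)-2qa.\tag{5}$$

Differentiating $\mathcal C$ and using Eq. (5), we obtain the exact relation

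$$u(\mathcal C)=-2q(\mathcal C+\mu^2a^2)-\frac{2\mu^2L}{c}\,\chi\,n(\theta).\tag{6}$$

## III. Spherical Perturbations of the Static Aether Solution

### A. Reduction to a Master Equation

We consider mass $M>0$ and use units with $M=1$. A growth rate $\Omega$ in the rescaled time $t$ then corresponds to the physical rate $\Gamma=s_2\Omega/M$.

The static solution is defined for $r>\mu$ by

$$e^0=Ndt,\quad e^1=\frac{dr}N,\quad R=\frac{\sqrt\Delta}N,\quad N=\Big(\frac{r-\mu}{r+\mu}\Big)^{1/(2\mu)},\quad\Delta=r^2-\mu^2.\tag{7}$$

This is the solution of Ref. [5] with $\rho=N$ and $R_s=2M$. Let $x=r-1$, and let a prime denote $d/dr$. Then

$$\frac{N'}N=\frac1\Delta,\qquad\frac{R'}R=\frac x\Delta,\qquad a=\frac N\Delta,\qquad\chi=ax.$$

One checks that $\mathcal C=0$, $\mathcal L=4/R^2$ and $NR^2b=2x+c$, so the field equations hold. For $\mu<1$ there is a throat at $x=0$, with radius

$$R_0=(1+\mu)^{\frac{1+\mu}{2\mu}}(1-\mu)^{-\frac{1-\mu}{2\mu}}.$$

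The scalars $k,q,\theta,p$ vanish on the background, so their linear perturbations are gauge invariant. We take as master variable

$$f=R^3p.$$

Since $3p-2(k-q)=-D\theta$, the equation $E_\eta=0$ reads

$$f'=-D\,xR^3\theta/\Delta.\tag{8}$$

At linear order, $E_\gamma=0$ says that $u(p)=\mathcal C$. Apply $u$ once more, and use Eq. (6) and $q=-(p+L\theta)/2$. This gives

$$\ddot f=\frac{\mu^2}{R^4}f+\frac{2\mu^2L}{cR}\big[(1-\mu^2)\theta-x\Delta\theta'\big].$$

For any function $w$, direct differentiation gives

$$x^2\Big(\frac{N^4}{x^2}\,\frac{xR^3w}\Delta\Big)'=-\frac1R\big[(1-\mu^2)w-x\Delta w'\big].\tag{9}$$

Combining the last three equations, we arrive at the master equation

$$\boxed{\ \ddot f=v^2x^2\Big(\frac{N^4f'}{x^2}\Big)'+\frac{\mu^2}{R^4}\,f\ }\tag{10}$$

Conversely, let $e^{\Omega t}f(r)$ solve Eq. (10), with $\Omega\neq0$ and with $f$ and $f'/x$ smooth. Define $\theta$ by Eq. (8), and then $q$ and $k$ from $p$ and $\theta$. Take $\beta=\eta=0$ and

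$$\delta\ln R=\frac{Nq}\Omega,\quad\gamma=\frac{Nk}\Omega,\quad N\alpha'=a\gamma+\frac N\Omega\Big(\frac Lc N\theta'-2qa\Big).\tag{11}$$

By Eq. (2), this smooth perturbation has the prescribed $k$ and $q$, and satisfies $E_\eta=E_\beta=0$. Equation (10) gives $\partial_tE_\gamma=0$, so $E_\gamma=0$. The first identity in Eq. (4) then gives $E_\alpha=0$. The second gives $\chi E_R=0$, so $E_R=0$ by continuity. Thus every such solution of Eq. (10) yields a solution of the full linearized EA equations. It is not pure gauge if $f\ne0$.

### B. Asymptotic Behavior

Away from $x=0$, set $dz=dr/N^2$ and $f=x\psi/N$. Equation (10) becomes

$$\ddot\psi=v^2(\partial_z^2\psi-U\psi),\qquad U=\frac xN\,\partial_z^2\frac Nx-\frac{\mu^2}{v^2R^4}.\tag{12}$$

At spatial infinity, $z\to\infty$ and $U\simeq2/z^2$.

As $r\to\mu$, we have $z\to-\infty$ if $\mu<1$. If $\mu>1$, we can normalize $z\to0^+$. In both cases, with $m=1/(2-2\mu)$, one finds $N\propto|z|^{-m}$ and $R^{-4}\simeq m^2/z^2$. Therefore

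$$U\simeq\frac{U_0}{z^2},\qquad U_0+\frac14=m^2\Big[(2-\mu)^2-\frac{\mu^2}{v^2}\Big].\tag{13}$$

The corrections to $z^2U$ vanish as a positive power of $r-\mu$.

If $v|2-\mu|<\mu$, then $U_0<-1/4$, which is beyond the sharp constant in Hardy's inequality. In that case $\int(|\partial_z\psi|^2+U|\psi|^2)\,dz$ is negative on infinitely many test functions with disjoint supports near $r=\mu$.

## IV. Growing Modes across Parameter Spaces

### A. The Case of $\mu>1$ ($c_{14}<0$)

Here $x>0$ everywhere. A growing mode is an eigenfunction, with eigenvalue $-\Omega^2/v^2<0$, of a self-adjoint realization of $-\partial_z^2+U$ on $L^2(0,\infty)$.

By Eq. (13), either the endpoint $z=0$ is of limit-circle type or $U\to+\infty$ there. Since $U\to0$ at infinity, no realization has negative essential spectrum [15]. Every realization therefore has a growing mode as soon as

$$T(f)=\int\Big(v^2N^4|f'|^2-\frac{\mu^2}{R^4}|f|^2\Big)\frac{dr}{x^2}=v^2\int(|\partial_z\psi|^2+U|\psi|^2)\,dz$$

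is negative for some compactly supported $f$.

Let $\phi_h$ be the cutoff that rises linearly from 0 to 1 on $[\mu+h,\mu+2h]$ and falls linearly to 0 on $[1/h,2/h]$. For $1<\mu<2$, take $f=\phi_h$. The gradient term is $O(h^{2/\mu-1})+O(h^3)$, while the second term is negative and stays away from zero. So $T(\phi_h)<0$ for small $h$.

For $\mu=2$, and for $\mu>2$ with $v<\mu/(\mu-2)$, negativity follows from Eq. (13).

For $\mu>2$ and $v\ge\mu/(\mu-2)$, the positive function $f_0=N^{\mu-2}$ satisfies

$$x^2\Big(\frac{N^4f_0'}{x^2}\Big)'=\frac{(\mu-2)f_0}{R^4}\Big(\mu+2-2r-\frac{2\Delta}x\Big)\le-\frac{\mu^2f_0}{v^2R^4}.$$

Writing $f=f_0\phi$ and integrating by parts gives $T(f)\ge v^2\int N^4f_0^2|\phi'|^2x^{-2}dr\ge0$. The Friedrichs realization then has no growing mode.

### B. The Case of $\mu<1$ ($c_{14}>0$)

Now $x$ ranges over $(-\epsilon,\infty)$, where $\epsilon=1-\mu$, and the interval contains the throat. Both ends lie at infinite $|z|$, and $U$ is integrable there. So for $\operatorname{Re}\Omega>0$, each end has a basis of solutions $\psi\sim e^{\pm\Omega z/v}$.

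We call a nonzero solution $e^{\Omega t}f$ a *growing mode* if $\operatorname{Re}\Omega>0$, $f$ is smooth at the throat, and $\psi$ decays at both ends.

**Function space.** Put $\Omega_c=\mu/R_0^2$ and

$$Q(g,f)=\int_{-\epsilon}^\infty\Big[v^2N^4\,\bar g'f'+\Big(\Omega_c^2-\frac{\mu^2}{R^4}\Big)\bar gf\Big]\frac{dx}{x^2}.\tag{14}$$

The weight of $\bar gf$ is continuous and positive, even at $x=0$, because $R$ has a nondegenerate minimum there. It is comparable to $x^{-2}$ at both ends, where $R\to\infty$. Hence the locally absolutely continuous functions with $Q(f,f)<\infty$ form a Hilbert space $\mathcal H$.

This space contains the constant function 1 and all growing modes. It contains no function whose $\psi$ grows exponentially. Cutting off slowly in $z$ shows that compactly supported functions are dense in $\mathcal H$. By the Cauchy–Schwarz inequality,

$$|f(x)-f(0)|\le\text{const}\cdot|x|^{3/2}\,Q(f,f)^{1/2}\qquad(|x|\le\epsilon/2).\tag{15}$$

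We also need the Hadamard finite part

$$\langle F\rangle=\int_{-\epsilon}^\infty\frac{F-F(0)}{x^2}\,dx-\frac{F(0)}\epsilon,\qquad B(g,f)=\langle\bar gf\rangle.\tag{16}$$

By Eq. (15), $B$ is a bounded Hermitian form on $\mathcal H$. Indefinite products of this kind are a known tool for inverse-square singularities [16].

**Weak form.** We claim that the growing modes are exactly the nonzero $f\in\mathcal H$ with

$$Q(g,f)+(\Omega^2-\Omega_c^2)B(g,f)=0\quad\text{for all }g\in\mathcal H.\tag{17}$$

Set

$$V=\Omega^2-\frac{\mu^2}{R^4},\qquad\Psi=\frac{v^2N^4f'}{x^2}+\frac{Vf}x.$$

For compactly supported $g$, integration by parts gives $\langle V\bar gf\rangle=\int(V\bar gf)'dx/x$. Equation (17) therefore becomes

$$\int\Big[\Psi\bar g'+\frac{(Vf)'}x\,\bar g\Big]dx=0.\tag{18}$$

Test functions supported on one side of the throat give $\Psi'=(Vf)'/x$ there, which is Eq. (10). The right-hand side is locally integrable, because $V'=4\mu^2x/(\Delta R^4)$. So $\Psi$ has one-sided limits at $x=0$. A test function equal to 1 near the throat shows that these limits agree. Thus $(f,\Psi)$ is a continuous solution of

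$$f'=\frac{x(x\Psi-Vf)}{v^2N^4},\qquad\Psi'=\frac{4\mu^2f}{\Delta R^4}+\frac{V(x\Psi-Vf)}{v^2N^4}.$$

This system has analytic coefficients at $x=0$, so $f$ and $f'/x$ are analytic. Since $f\in\mathcal H$, it is a growing mode.

Conversely, for a growing mode, Eq. (10) forces $f'/x$ to be smooth and $v^2N^4f'/x+Vf$ to vanish at the throat. Then $\Psi$ is smooth and Eq. (18) holds. Equation (17) follows by density. This proves the claim.

**Existence.** Define a bounded self-adjoint operator $K$ on $\mathcal H$ by $Q(g,Kf)=B(g,f)$. By Eq. (17), growing modes are eigenvectors of $K$ with eigenvalue $\kappa\ne0$, and

$$\Omega^2=\Omega_c^2-1/\kappa.\tag{19}$$

In particular, every growth rate is real.

Let $\ell(f)=B(1,f)$. Expanding $|f|^2$ about $f(0)$ in Eq. (16) gives

$$B(f,f)=\int\frac{|f-f(0)|^2}{x^2}\,dx+\frac{|f(0)+\epsilon\,\ell(f)|^2}\epsilon-\epsilon\,|\ell(f)|^2.\tag{20}$$

So $K$ is a nonnegative operator minus an operator of rank one. Moreover, $B(1,1)=-1/\epsilon<0$. The negative spectrum of $K$ therefore consists of exactly one simple eigenvalue $\kappa_*$.

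By Eq. (19), *for every $0<\mu<1$ and every $v>0$ there is exactly one growing mode with $\Omega>\Omega_c$.* We denote it by $f_*$ and its rate by $\Omega_*$.

**Growth rate.** The constant function does not solve Eq. (10), so the Rayleigh principle gives $\kappa_*<B(1,1)/Q(1,1)$. Hence $\Omega_*^2<\Omega_c^2+\epsilon Q(1,1)$.

To evaluate this, integrate by parts and substitute $y=-\ln N$, for which $R=\mu e^y/\sinh\mu y$:

$$Q(1,1)+\frac{\Omega_c^2}\epsilon=4\mu^2\int_\mu^\infty\frac{dr}{\Delta R^4}=\frac4{\mu^2}\int_0^\infty e^{-4y}\sinh^4\!\mu y\,dy=\frac{3\mu^2}{8(1-\mu^2)(4-\mu^2)}.$$

We conclude that

$$\boxed{\ \frac{\mu^2}{R_0^4}<\Omega_*^2<\frac{3\mu^2}{8(1+\mu)(4-\mu^2)}<\frac1{16}\ }\tag{21}$$

The last inequality is equivalent to $(1-\mu)(\mu^2+8\mu+4)>0$. Neither bound depends on $v$, and both tend to $1/16$ as $c_{14}\to0$.

## V. Number of Growing Modes

We continue with $\mu<1$. Any further growing mode has $0<\Omega<\Omega_c$. By Eq. (19), it corresponds to a negative eigenvalue of $1-\Omega_c^2K$, whose quadratic form is

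$$T(f)=v^2\int\frac{N^4|f'|^2}{x^2}\,dx-\mu^2\langle R^{-4}|f|^2\rangle.$$

The last term is a compact form on $\mathcal H$. Indeed, a bounded sequence has a locally uniformly convergent subsequence. Equation (15) gives dominated convergence at the throat, and $R^{-4}\to0$ controls both ends.

The negative spectrum of $1-\Omega_c^2K$ is therefore discrete, and

$$\text{number of growing modes}=1+\operatorname{ind}T.$$

Here $\operatorname{ind}T$ is the maximal dimension of a subspace on which $T$ is negative. By Sec. III B, it is infinite when $v<\mu/(2-\mu)$.

We now show that $\operatorname{ind}T=0$ exactly when $v\ge v_*$, where

$$v_*=\begin{cases}\dfrac\mu{2-\mu},&\frac29\le\mu<1,\\[2mm]\dfrac{3\mu}{\sqrt{8(4-9\mu^2)}},&0<\mu<\frac29.\end{cases}\tag{22}$$

Static solutions of Eq. (10) can be built from the following equation, which is regular at the throat:

$$\mathcal Dw\equiv\Delta(\Delta w')'+(4r-2)\Delta w'+\Big[\frac{\mu^2}{v^2}-3(1-\mu^2)\Big]w=0.$$

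If $\mathcal Dw=0$, then

$$f_0=R^3\big[(1-\mu^2)w-x\Delta w'\big]\quad\text{satisfies}\quad f_0'=\frac{\mu^2}{v^2}\,\frac{xR^3w}\Delta.\tag{23}$$

By Eq. (9), $f_0$ solves Eq. (10) with $\Omega=0$.

Suppose that $w>0$. Then $f_0$ has its minimum at the throat, where it is positive, so $f_0>0$ everywhere. For compactly supported $f=f_0\phi\in\mathcal H$, apply Eq. (18) to $f_0$ with $g=f_0|\phi|^2$. This yields

$$T(f_0\phi)=v^2\int\frac{N^4f_0^2\,|\phi'|^2}{x^2}\,dx\ge0.\tag{24}$$

By density, $T\ge0$ on all of $\mathcal H$.

To obtain a positive $w$, take $w_1=\Delta^{-5/2}N^\nu$ with $\nu=\max(5/3,\,1+3\mu)$. Since $\Delta w_1'/w_1=\nu-5r$, we find

$$\mathcal Dw_1=\Big[\frac{\mu^2}{v^2}-\frac{\mu^2}{v_*^2}-(6\nu-10)(r-\mu)\Big]w_1.\tag{25}$$

For $v\ge v_*$ this is nonpositive. By Sturm comparison, no nonzero solution of $\mathcal Dw=0$ has two zeros. Such an equation has a positive solution on the open interval [17]. Hence $\operatorname{ind}T=0$.

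For the converse, only the range $\mu<2/9$ remains. There $w_1$ is an exact solution when $v=v_*$, and Eq. (23) gives

$$f_0=N^{-4/3}\Delta^{-1}\big[1-\mu^2+5x(r-\tfrac13)\big].$$

This function is bounded at infinity, and $N^4f_0^2=O\big((r-\mu)^{2/(3\mu)-2}\big)$ at the inner end. At $v=v_*$, Eq. (24) then gives

$$T(f_0\phi_h)=O(h^{2/(3\mu)-3})+O(h^3)\to0.$$

Lowering $v$ subtracts $(v_*^2-v^2)\int N^4|(f_0\phi_h)'|^2x^{-2}dx$, which stays away from zero. So $\operatorname{ind}T\ge1$ for $v<v_*$.

## VI. Behavior at the Throat and at the Internal Infinity

The fastest mode has $B(f_*,f_*)<0$. By Eq. (16), this is impossible if $f_*(0)=0$. At the throat, the linearized Eq. (6) gives $\Omega_*^2p=-2\mu^2q/R_0^4$. So $q\ne0$ there, and Eq. (11) gives $\delta R\ne0$.

Since $dR=0$ at the background throat, no regular gauge transformation can remove this change of area. The mode is thus outside the class of perturbations that are regular in the areal gauge of Ref. [6].

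On a slice of constant $t$, the quantities $\gamma$, $\delta\ln R$ and $\alpha'$ in Eq. (11) decay exponentially in $|z|$. The constant limits of $\alpha$ at the two ends are reparametrizations of time. The whole perturbation is constructed within the static region, so it does not depend on any continuation beyond $r=\mu$.

The mode also affects the infalling observers considered in Ref. [5]. Along a future-directed causal curve of the physical metric, the rescaled time obeys $dt\ge s_2|dz|$. As such a curve approaches $r=\mu$, we have $\psi\propto e^{\Omega_*(t-|z|/v)}$ to leading order. The factor $x/(NR^3)$ behaves as a power of $|z|$. Hence, for some constant $j$,

$$|p|\ge\text{const}\cdot|z|^{-j}\exp\Big[s_2\Omega_*\Big(1-\frac1{s_0}\Big)|z|\Big].$$

If $s_0>1$, this gauge-invariant perturbation diverges along every future-directed causal curve that reaches the internal infinity, however small its initial amplitude.

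## VII. Discussion and Summary

We have reduced the spherical perturbations of the static aether solution to Eq. (10). For $M>0$ and positive finite $s_0^2$ and $s_2^2$, with $\mu=\sqrt{1-c_{14}/2}$ and $v=s_0/s_2$, the results are as follows.

| Coupling | Geometry [5] | Growing spherical modes |
|---|---|---|
| $0<c_{14}<2$ | Wormhole | Always at least one. Exactly one if and only if $v\ge v_*$. Infinitely many if $v<\mu/(2-\mu)$. |
| $-6<c_{14}<0$ | Naked singularity with a photon sphere | At least one, for every self-adjoint boundary condition. |
| $c_{14}=-6$ | Naked singularity without a photon sphere | At least one, for every self-adjoint boundary condition. |
| $c_{14}<-6$ | Naked singularity without a photon sphere | At least one for every self-adjoint boundary condition if $v<\mu/(\mu-2)$. Otherwise none for the Friedrichs condition. |

Since $v_*<1$, the wormhole has exactly one growing spherical mode whenever $s_0\ge s_2$. For all couplings, its fastest mode grows at a physical rate $\Gamma$ obeying

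$$\mu\,(1+\mu)^{-\frac{1+\mu}\mu}(1-\mu)^{\frac{1-\mu}\mu}<\frac{M\Gamma}{s_2}<\mu\sqrt{\frac3{8(1+\mu)(4-\mu^2)}}.$$

The lower bound implies $\ln(4M\Gamma/s_2)>-(\epsilon/\mu)[1+\ln(2/\epsilon)]$. Observations require $0<c_{14}\lesssim2.5\times10^{-5}$ and $s_2=1$ to high accuracy [18]. Then $\epsilon<6.3\times10^{-6}$, and

$$1-10^{-4}<\frac{4M\Gamma}{s_2}<1$$

for every spin-0 speed. The e-folding time is about $20\,\mu\mathrm s$ per solar mass. The instability does not weaken as $c_{14}\to0^+$: the rate $\Gamma/s_2$ tends to the Schwarzschild surface gravity.

Zhu and Li showed that any nonzero $c_{14}$ turns the Schwarzschild solution into a wormhole or a naked singularity. We have shown that all of these solutions with $c_{14}\ge-6$, including every one with a photon sphere, are linearly unstable.

Our results concern linear spherical perturbations of the complete vacuum solution. They do not imply an instability of stars, whose exteriors do not contain the throat [2]. They also leave open the nonlinear end state.
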